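\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[centering]{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\hdim}{\dim_H}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\lm}{\mathcal L}
\newcommand{\hm}{\mathcal H}
\newcommand{\hc}{\mathcal H^s_\infty}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Multiplicative shrinking targets]{Hausdorff measure of multiplicative shrinking target sets for continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the Gauss map. Take any $m\ge1$, weights $\omega_i>0$, targets $z_{n,i}\in[0,1]$ and function $\psi:\N\to(0,1]$, and consider the set of $x$ such that
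\[\prod_{i=0}^{m-1}|T^{n+i}x-z_{n,i}|^{\omega_i}<\psi(n)\quad\text{infinitely often}.\]
We determine its $s$-dimensional Hausdorff measure for every $s\in(0,1]$, and hence its Hausdorff dimension. Xiao found the dimension when $m=2$, $\omega_0=\omega_1=1$, $z_{n,1}=Tz_{n,0}$ and $\psi(n)=B^{-n}$. For $s>1/2$ the measure is governed by a single series. For $s\le1/2$ a criterion of a different form is needed.
\end{abstract}
\maketitle

\section{Introduction}
The quality of the rational approximations to a real number can be read from its continued fraction. Let $X=(0,1)\setminus\mathbb Q$ and let $Tx=1/x-\lfloor1/x\rfloor$ be the Gauss map, with $T0=0$. Every $x\in X$ has an expansion $x=[a_1(x),a_2(x),\dots]$, where $a_n(x)=\lfloor 1/T^{n-1}x\rfloor$. For $\Psi:\N\to[1,\infty)$ put
\[F_m(\Psi)=\{x\in X:a_{n+1}(x)\cdots a_{n+m}(x)\ge\Psi(n)\text{ i.o.}\},\]
where ``i.o.'' means for infinitely many $n$. The case $m=1$ is tied to well approximable numbers. The case $m=2$ is tied to Dirichlet non-improvable numbers, by the work of Kleinbock and Wadleigh \cite{KW}. Let $P(s)$ be the pressure function of Section \ref{ss:P}, and set
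\[f_1(s)=s,\qquad f_{k+1}(s)=\frac{sf_k(s)}{1-s+f_k(s)}.\]

\begin{thm}[\cite{WW,HWX}]
If $\Psi(n)=B^n$ with $B>1$, then $\hdim F_m(\Psi)$ is the root of $P(s)=f_m(s)\log B$.
\end{thm}

These papers also treat general $\Psi$, using {\L}uczak's theorem \cite{Lu} for very fast growth. Weighted products are studied in \cite{BHKW,BR}.

Since $a_{n+1}(x)$ is large exactly when $T^nx$ is near $0$, these are shrinking target problems in the sense of Hill and Velani \cite{HV}; see \cite{HHL} for a survey. Li, Wang, Wu and Xu \cite{LWWX} found the dimension for balls with arbitrary centres, and He \cite{He2} proved large intersection properties for such sets. Xiao \cite{X} moved the target in the product of two factors.

\begin{thm}[\cite{X}]\label{t:X}
Let $z_n\in[0,1]$ and $B>1$. Let $s_{n,1},s_{n,2},s_{n,3}$ be the least $s\in[0,1]$ at which the product of $\sum_{\bm u\in\N^n}q_n(\bm u)^{-2s}$ with, respectively,
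\[B^{-ns^2},\qquad a_1(z_n)^{1-s}B^{-ns},\qquad a_1(z_n)^{-s}B^{-ns/2}\]
is at most $1$, with $s_{n,2}=1$ and $s_{n,3}=0$ if $z_n=0$. Put $s_n=s_{n,1}$ if $s_{n,1}\le s_{n,2}$, and $s_n=\max\{s_{n,2},s_{n,3}\}$ otherwise. Then
\[\hdim\{x:|T^nx-z_n||T^{n+1}x-Tz_n|<B^{-n}\text{ i.o.}\}=\limsup_{n\to\infty}s_n.\]
\end{thm}

We allow any number of factors, any weights, unrelated targets and any rate. We also determine the Hausdorff measure, including at the critical exponent. Let $m\ge1$, $\omega_i>0$, $z_{n,i}\in[0,1]$ and $\psi:\N\to(0,1]$. No monotonicity is assumed. Define
\[E=\Big\{x\in X:\prod_{i=0}^{m-1}|T^{n+i}x-z_{n,i}|^{\omega_i}<\psi(n)\text{ i.o.}\Big\}.\]
This is the set $W=\{x\in X:T^nx\in U_n\text{ i.o.}\}$ for the targets
\begin{equation}\label{eq:Un}
U_n=\Big\{y\in X:\prod_{i=0}^{m-1}|T^iy-z_{n,i}|^{\omega_i}<\psi(n)\Big\}.
\end{equation}

Our measure theorems hold for a wider class of targets. Call a sequence of sets $U_n\subset X$ \emph{admissible} if there is $m_0$ such that each $U_n$ meets each cylinder of level $m_0$ in the trace of at most $m_0$ open intervals. Write $\hc$ for Hausdorff content, and put
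\[h_n=h_n(s)=\hc(U_n).\]

\begin{thm}\label{t:big}
Let $\{U_n\}$ be admissible and $1/2<s\le1$. For every interval $\cI\subset[0,1]$,
\[\hm^s(W\cap\cI)=\begin{cases}0&\text{if }\sum_ne^{nP(s)}h_n<\infty,\\ \hm^s(\cI)&\text{if }\sum_ne^{nP(s)}h_n=\infty.\end{cases}\]
\end{thm}

For $s\le1/2$ the pressure is infinite, and another scale takes its place. If $s<1/2$, put
\[\beta=(1-s)/s,\qquad R(t)=\beta^t,\qquad\ell_n=\beta^n.\]
If $s=1/2$, put $\ell_n=\log n$ and define $R(t)\ge1$ by
\[\int_1^{R(t)}\frac{u-1}{u\log u}\,du=2\max\{t,0\},\]
so that $R(t)\sim2t\log t$. In both cases let $N(t)=e^{R(t)}$. Let $\nu_t$ be the probability measure on $X$ under which the partial quotients are independent, and $a_k$ takes each value $a\le N(t+k)$ with probability proportional to $(a+1)^{-2s}$.

\begin{thm}\label{t:small}
Let $\{U_n\}$ be admissible and $0<s\le1/2$. Consider the following conditions.
\begin{enumerate}
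\item[(C1)] For every $j\in\N$, we have $h_n\ge N(n-j)^{s-1}$ for infinitely many $n$.
\item[(C2)] There is $K$ such that $\sum_ne^{\epsilon\ell_n}\sup_{|t|\le K}\nu_{n+t}(U_n)=\infty$ for every $\epsilon>0$.
\end{enumerate}
If at least one holds, then $\hm^s(W\cap\cI)=\infty$ for every non-degenerate interval $\cI\subset[0,1]$. Otherwise $\hm^s(W)=0$.
\end{thm}

To state the result for $E$, define a \emph{box} to be a set
\[Q=\{y\in X:A_i\le a_i(y)<A_i+L_i\ (1\le i<m),\ T^{m-1}y\in\cI\},\]
where $1\le L_i\le A_i$ are integers and $\cI\subset(0,1)$ is an interval. With $r_k=L_k/A_k^2$ for $k<m$ and $r_m=|\cI|$, put
\[\kappa_s(Q)=\min_{1\le k\le m}r_k^s\prod_{i<k}L_iA_i^{-2s},\qquad\Theta_s(n)=\sup_{Q\subset U_n}\kappa_s(Q).\]

\begin{thm}\label{t:prod}
The targets \eqref{eq:Un} are admissible, so Theorems \ref{t:big} and \ref{t:small} apply to $E$. For every $s\in(0,1]$, the content $h_n$ is given up to constant factors by the recursion \eqref{eq:rec}, which has depth $m-1$. Moreover:
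\begin{enumerate}
\item Let $s<1/2$. Then $\hm^s(E)=\infty$ if, along some subsequence,
\[\frac{\log(1/\psi(n))}{\beta^n}\to\alpha<\infty,\qquad\frac{\log(1/z_{n,i})}{\beta^n}\to\alpha_i\in[0,\infty],\qquad\sum_i\omega_i\alpha_i\ge\alpha.\]
Otherwise $\hm^s(E)=0$.
\item If $\liminf n^{-1}\log(1/\psi(n))<\infty$, then
\[\hdim E=\inf\Big\{s\in(1/2,1]:P(s)+\limsup_{n\to\infty}\frac{\log\Theta_s(n)}n\le0\Big\}.\]
Otherwise $\hdim E=1/(1+b)$, where $\log b=\liminf n^{-1}\log\log(1/\psi(n))$.
\end{enumerate}
\end{thm}

In the cases studied earlier, the series has a closed form.

\begin{cor}\label{c:main}
Let $1/2<s<1$.
\begin{enumerate}
\item Let $z_n,y_n\in[0,1]$ and $\Delta_n=\min_{a\in\N}|1/z_n-y_n-a|$. The set
\[\{x:|T^nx-z_n||T^{n+1}x-y_n|<\psi(n)\text{ i.o.}\}\]
has $\hm^s$-measure $0$ or $\infty$ according as
\[\sum_ne^{nP(s)}\Big(\min\{\psi(n)^{s^2},z_n^{s-1}\psi(n)^s\}+\min\{z_n\psi(n)^{1/2},\psi(n)/\Delta_n\}^s\Big)\]
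converges or diverges. Here $1/0=\infty$, and the bracket is $\psi(n)^{s^2}$ if $z_n=0$.
\item $\hm^s(F_m(\Psi))$ is $0$ or $\infty$ according as $\sum_ne^{nP(s)}\Psi(n)^{-f_m(s)}$ converges or diverges.
\end{enumerate}
\end{cor}

\begin{rem}
If $y_n=Tz_n$ and $z_n\ne0$, then $\Delta_n=0$ and $z_n\asymp1/a_1(z_n)$. For $\psi(n)=B^{-n}$, the three terms that remain are those of Theorem \ref{t:X}. For unrelated targets, the quantity $\Delta_n$ enters as well.
\end{rem}

\begin{rem}
The closest measure result that we know is due to Allen and B\'ar\'any \cite{AB}. They treat finite conformal systems and balls with a fixed centre and decreasing radii. As in their work and in \cite{BV}, we spread mass over many hitting times. The case $s=1$ of Theorem \ref{t:big} follows the classical route of Philipp \cite{Ph}. The Hausdorff measure law for Dirichlet non-improvable numbers in \cite{HKWW} concerns thresholds that depend on $q_n(x)$ rather than on $n$. For $s<1$, our measure statements appear to be new even for $F_1(\Psi)$. We do not treat dimension functions other than $r^s$.
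\end{rem}

\begin{rem}
Take $m=1$, $\omega_0=1$ and $z_{n,0}=z$. If $s<1/2$ and $\psi(n)=\exp(-\beta^n)$, then $\hdim E=s$ for every $z$. However, $\hm^s(E)$ is infinite for $z=0$ and zero for $z>0$. If $s=1/2$, $z=0$ and $\psi(n)=1/N(n+g(n))$, then $\hm^{1/2}(E)=0$ when $g(n)\to\infty$. When $g\le K$ we have $\nu_{n+K}(U_n)\gg1/n$, so $\hm^{1/2}(E)=\infty$.
\end{rem}

\begin{rem}
Theorem \ref{t:big} fails for general open targets. Take $s=1$, intervals $\cI_j$ of Gauss measure $j^{-2}$, and $U_n=T^{-(2^j-n)}\cI_j$ for $2^{j-1}<n\le2^j$. The series diverges, but $W=\limsup T^{-2^j}\cI_j$ is null.
\end{rem}

Section 2 collects the tools. Sections 3 and 4 prove the upper and lower bounds in Theorems \ref{t:big} and \ref{t:small}. Section 5 finds optimal covers of the targets \eqref{eq:Un}, and proves Theorem \ref{t:prod} and Corollary \ref{c:main}.

\section{Preliminaries}
We write $|V|$ for diameter, $\lm$ for Lebesgue measure, and
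\[\hc(V)=\inf\Big\{\sum_i|V_i|^s:V\subset\bigcup_iV_i\Big\}.\]
Recall that $\hc(V)=0$ if and only if $\hm^s(V)=0$. Constants in $\ll$ and $\asymp$ may depend on $s$, $m$, $m_0$ and the weights, but never on $n$. Words are written in bold, and $|\bm u|$ is the length of $\bm u$.

\subsection{Continued fractions}
For $\bm u\in\N^k$ let $\phi_{\bm u}(v)=[u_1,\dots,u_{k-1},u_k+v]$, and let $q_k(\bm u)$ be the denominator of $\phi_{\bm u}(0)$. The set $I(\bm u)=\phi_{\bm u}(X)$ is a \emph{cylinder} of level $k$. On $[0,1]$ we have (see \cite{Kh})
\begin{equation}\label{eq:dist}
\prod_i(u_i+1)^{-2}\le|\phi_{\bm u}'|\le\prod_iu_i^{-2},\qquad|\phi_{\bm u}'|\asymp q_k(\bm u)^{-2}\asymp|I(\bm u)|\ll2^{-k}.
\end{equation}
In particular,
\begin{equation}\label{eq:scale}
\hc(\phi_{\bm u}V)\asymp|I(\bm u)|^s\hc(V)\qquad(V\subset X).
\end{equation}

A \emph{block} of level $k$ is a set $J=\bigcup_{a\in D}I(\bm ua)$, where $|\bm u|=k-1$ and $D$ is a finite or infinite interval of integers. H\"older's inequality gives
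\begin{equation}\label{eq:holder}
\sum_{a\in D,\ a\le A}|I(\bm ua)|^s\le A^{1-s}|J|^s.
\end{equation}

Let $U_{n,k}^+$ be the union of the level $k$ cylinders that meet $U_n$, and let $U_{n,k}^-$ be the union of those contained in $U_n$. Admissibility gives, for $k\ge m_0$:
\begin{equation}\label{eq:bdry}
\text{each level $m_0$ cylinder contains at most $2m_0$ level $k$ cylinders of }U^+_{n,k}\setminus U^-_{n,k}.
\end{equation}

\subsection{Pressure function}\label{ss:P}
For $s>1/2$ let
\[P(s)=\lim_{n\to\infty}\frac1n\log\sum_{\bm u\in\N^n}q_n(\bm u)^{-2s},\qquad\lambda=e^{P(s)}.\]
We use the following standard facts \cite{MU}. The function $P$ is finite, continuous and strictly decreasing, $P(1)=0$, and $P(s)\to\infty$ as $s\downarrow1/2$. There is a probability measure $\nu$ on $X$ with $\nu(\phi_{\bm u}V)=\lambda^{-|\bm u|}\int_V|\phi_{\bm u}'|^s\,d\nu$ for all words $\bm u$ and Borel sets $V$. Hence
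\begin{equation}\label{eq:gibbs}
\nu(\phi_{\bm u}V)\asymp\lambda^{-|\bm u|}|I(\bm u)|^s\nu(V),\qquad\sum_{|\bm u|=n}|I(\bm u)|^s\asymp\lambda^n,\qquad\nu(T^{-n}V)\asymp\nu(V).
\end{equation}

\subsection{Basic facts}
By Frostman's lemma \cite[Lemma 3.1.1 and Appendix B]{BP}, a Borel set $V$ with $\hc(V)>0$ has a compact subset carrying a probability measure $\sigma$ such that $\sigma(\cI)\ll|\cI|^s/\hc(V)$ for all intervals $\cI$. We call $\sigma$ a \emph{Frostman measure} of $V$. For the converse direction it is enough to test blocks.

\begin{lem}\label{l:block}
If a measure $\mu$ on $X$ satisfies $\mu(J)\le C|J|^s$ for all blocks $J$, then $\mu(V)\ll C\hc(V)$ for all Borel sets $V$.
\end{lem}
\begin{proof}
Let $\cI\subsetneq(0,1)$ be an open interval. Partition $\cI\cap X$ into the maximal cylinders that it contains. Those with a common parent $I(\bm u)$ form a block $J_{\bm u}$, and the interior of the convex hull of $I(\bm u)$ contains an endpoint $e$ of $\cI$.

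The parents belonging to one endpoint $e$ are nested. Let $I(\bm u)$ be the largest. Any others lie in the cylinder $I(\bm ua)$ surrounding $e$. This cylinder is adjacent to one in $J_{\bm u}$, so $|I(\bm ua)|\ll|\cI|$. By \eqref{eq:dist}, the lengths of the cylinders surrounding $e$ then decay geometrically. Thus $\sum|J_{\bm u}|^s\ll|\cI|^s$, and $\mu(\cI)\ll C|\cI|^s$. The interval $(0,1)$ is covered by the single block $X$. Now sum over a cover of $V$.
\end{proof}

For the rest of this section let $s\le1/2$. Put $H(t)=N(t)^{1-s}$, $\delta_k=(\log(k+2))^{-1/2}$, and
\[Z(t)=\sum_{a\le N(t)}a^{-2s},\qquad Z^-(t)=\sum_{a\le N(t)}(a+1)^{-2s},\qquad Z^+(t)=Z(t)+N(t)^{1-2s}.\]

\begin{lem}\label{l:scales}
For each $K$ there is $k_0$ such that the following hold for $k\ge k_0$, with constants depending on $K$.
\begin{enumerate}
\item If $k-K\le t\le t'\le k+K$, then
\[\log\frac{H(t')}{H(t)}\asymp(t'-t)\ell_k,\qquad Z^\pm(t)\asymp Z(t)\asymp\frac{H(t)}{H(t-1)}\gg k.\]
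\item If $|t|\le K$ and $\tau_k=k+t+\delta_k$, then $H(\tau_k)\le Z^-(\tau_k)H(\tau_{k-1})$.
\item If $|t|\le K$ and $\tau_k=k+t-\delta_k$, then $H(\tau_k)\ge Z^+(\tau_k)H(\tau_{k-1})$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $R'(t)\asymp\ell_k$ for $t=k+O(1)$. We claim that, for such $t$,
\begin{equation}\label{eq:step}
\log Z^\pm(t)=\log\frac{H(t)}{H(t-1)}+O\Big(\frac{\ell_k}{k\log^2k}\Big).
\end{equation}
If $s<1/2$, both logarithms equal $(1-2s)\beta^t+O(1)$. If $s=1/2$, write $R=R(t)$. Then $Z^\pm(t)=R+O(1)$ and $R'=2R\log R/(R-1)$. On $[t-1,t]$ we have $R''=4R^{-1}\log R+O(R^{-2}\log^2R)$. Taylor's formula gives
\[R(t)-R(t-1)=2\log R+O(R^{-2}\log^2R).\]
So the error in \eqref{eq:step} is $O(1/R)=O(1/(k\log k))$, as claimed. In both cases the error is bounded, and (1) follows.

In (2), $\tau_{k-1}$ exceeds $\tau_k-1$ by $\delta_{k-1}-\delta_k\asymp1/(k\log^{3/2}k)$. In (3), it is smaller by the same amount. This changes $\log H$ by $\asymp\ell_k/(k\log^{3/2}k)$, which dominates the error in \eqref{eq:step}.
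\end{proof}

Put $M=m_0+2$ and $U_n^\pm=U^\pm_{n,M}$.

\begin{lem}\label{l:pm}
Condition {\rm(C2)} is unchanged if $U_n$ is replaced by $U_n^+$ or by $U_n^-$.
\end{lem}
\begin{proof}
By \eqref{eq:bdry}, $\nu_{n+t}(U_n^+\setminus U_n^-)\ll Z(n-K)^{-2}$ for $|t|\le K$. By Lemma \ref{l:scales}(1), the series $\sum e^{\epsilon\ell_n}Z(n-K)^{-2}$ converges for small $\epsilon$. Only small $\epsilon$ matter in (C2).
\end{proof}

\section{Upper bound of $\hm^s(W)$}
\subsection{The range $s>1/2$}
By \eqref{eq:scale} and \eqref{eq:gibbs}, $\hc(T^{-n}U_n)\ll\lambda^nh_n$. If $\sum\lambda^nh_n$ converges, then $\hc(W)$ is bounded by a constant times each tail of this series. Hence $\hm^s(W)=0$.

\subsection{The range $s\le1/2$}
Assume that (C1) and (C2) both fail. We split $W$ according to the value of
\[\xi(x)=\inf\{t\in\R:a_k(x)\le N(k+t)\text{ for all large }k\}\in[-\infty,\infty].\]
Write $\rho(\bm u)=\prod_iu_i^{-2s}$, so that $\hc(\phi_{\bm u}V)\le\rho(\bm u)\hc(V)$. Given $t$, put $\tau_k=k+t-\delta_k$.

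\smallskip\noindent\textbf{Step 1: $\xi=+\infty$.}
Let $V_k=\{y:a_i(y)>N(\tau_{k+i})\text{ for some }i\ge1\}$. Lemma \ref{l:scales}(3) says that, for large $i$,
\[\frac1{H(\tau_{i-1})}\ge\frac{Z(\tau_i)}{H(\tau_i)}+N(\tau_i)^{-s}.\]
Cover $V_k$ according to the first partial quotient that exceeds its bound. The resulting sum telescopes, and for large $k$ we get
\[\hc(V_k)\le\sum_{i>k}N(\tau_i)^{-s}\prod_{k<l<i}Z(\tau_l)\le\frac1{H(\tau_k)}.\]
The set $\{\xi=+\infty\}$ lies in every $V_k$, so it is $\hm^s$-null. Also, $\xi(x)>t$ implies $T^kx\in V_k$. Hence
\begin{equation}\label{eq:above}
\hc(I(\bm u)\cap\{\xi>t\})\le\frac{\rho(\bm u)}{H(k+t-\delta_k)}\qquad(|\bm u|=k\text{ large}).
\end{equation}

\smallskip\noindent\textbf{Step 2: $\xi=-\infty$.}
The set $\{\xi<t\}$ is covered by the countably many sets
\[Y(t,\bm w)=\{x\in I(\bm w):a_i(x)\le N(\tau_i)\text{ for all }i>|\bm w|\},\qquad|\bm w|\ge k_0.\]
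By Lemma \ref{l:scales}(3),
\begin{equation}\label{eq:prodZ}
\prod_{|\bm w|<i\le n}Z(\tau_i)\le H(n+t).
\end{equation}
Therefore $\hc(Y(t,\bm w)\cap T^{-n}U_n)\le H(n+t)h_n$. Since (C1) fails, there is $j$ with $h_n<1/H(n-j)$ for all large $n$. Take $t=-j-2$. Then $H(n+t)h_n\ll n^{-2}$ by Lemma \ref{l:scales}(1). So $W\cap\{\xi<-j-2\}$ is $\hm^s$-null.

\smallskip\noindent\textbf{Step 3: finite $\xi$.}
Suppose that $\hm^s(W\cap\{|\xi|<K-1\})>0$ for some $K$. By Lemma \ref{l:pm} and the failure of (C2), there is $\epsilon>0$ such that
\begin{equation}\label{eq:conv}
\sum_ne^{\epsilon\ell_n}\nu_{n+t}(U_n^+)<\infty\qquad\text{for all }|t|\le K.
\end{equation}
Let $\eta\in(0,1/2)$ be small in terms of $s,M,K,\epsilon$. There are $t\in[-K,K]$ and $Y=Y(t,\bm w)$ such that $W\cap Y\cap\{\xi>t-\eta\}$ has positive $\hm^s$-measure. Let $\mu$ be a Frostman measure of this set. Implied constants may now depend on $\mu$. By \eqref{eq:above},
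\begin{equation}\label{eq:up}
\mu(I(\bm u))\ll\frac{\rho(\bm u)}{H(k+t-2\eta)}\qquad(|\bm u|=k\text{ large}).
\end{equation}

We next find a nearly matching lower bound. Let $\tilde\nu$ be the probability measure on $Y$ under which the $a_i$ with $i>|\bm w|$ are independent, with weights $a^{-2s}/Z(\tau_i)$. The maximal cylinders $I$ with $\mu(I)<\tilde\nu(I)/2$ are disjoint, so their union has $\mu$-measure at most $1/2$. Let $Y'$ be its complement in $Y$. If $|\bm u|=n>|\bm w|$ and $I(\bm u)$ meets $Y'$, then \eqref{eq:prodZ} gives
\[\mu(I(\bm u))\ge\frac{\rho(\bm u)}{2H(n+t)}.\]

For such $\bm u$, with $n$ large, let $\bm v\in\N^M$. Then $\mu(I(\bm u\bm v))=0$ unless $v_i\le N(n+t+i)$ for all $i$. When these inequalities hold, \eqref{eq:up} and Lemma \ref{l:scales}(1) give
\[\frac{\mu(I(\bm u\bm v))}{\mu(I(\bm u))}\ll\frac{\rho(\bm v)H(n+t)}{H(n+M+t-2\eta)}\ll\frac{e^{C\eta\ell_n}\rho(\bm v)}{\prod_{i=1}^MZ(n+t+i)}\ll e^{C\eta\ell_n}\nu_{n+t}(I(\bm v)),\]
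where $C$ depends only on $s,M,K$. Summing over $\bm u$ and $\bm v$, we obtain
\[\mu(Y'\cap T^{-n}U_n)\ll e^{C\eta\ell_n}\nu_{n+t}(U_n^+).\]
If $C\eta\le\epsilon$, then \eqref{eq:conv} and the Borel--Cantelli lemma give $\mu(Y'\cap W)=0$. This contradicts $\mu(W)=1$ and $\mu(Y')\ge1/2$.

The three steps together give $\hm^s(W)=0$.

\section{Lower bound of $\hm^s(W)$}
Put $W_k=\{x:T^nx\in U_{n+k}\text{ i.o.}\}$. Then $W\cap I(\bm u)=\phi_{\bm u}(W_k)$ whenever $|\bm u|=k$. The shifted sequence $\{U_{n+k}\}_n$ is admissible with the same $m_0$.

The next lemma is a form of He's content criterion \cite{He1}, which builds on Falconer's large intersection classes \cite{Fa}. We include a proof.

\begin{lem}\label{l:content}
Let $0<s<1$ and $c>0$. Suppose that $G_1,G_2,\dots$ are relatively open in $X$ and that $\hc(G_j\cap I(\bm u))\ge c|I(\bm u)|^s$ for all $j$ and $\bm u$. Then $\hm^s(\cI\cap\bigcap_jG_j)=\infty$ for every non-degenerate interval $\cI\subset[0,1]$.
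\end{lem}
\begin{proof}
Write $G_j=X\cap O_j$ with $O_j$ open, and assume that $\cI$ is closed. Fix $\epsilon>0$. Starting from $\mu_0=\lm|_{\cI}$ and $\Omega_0=\cI$, we construct measures $\mu_j$ of bounded density. Each is carried by a finite union of closed intervals $\Omega_j\subset\Omega_{j-1}\cap O_j$.

Suppose that $\mu_{j-1}$ has density at most $\Gamma$. Choose finitely many cylinders of one large level that lie in $\Omega_{j-1}$ and carry all but $2^{-j-1}|\cI|$ of its mass. Discard the remaining mass. On each chosen cylinder $I(\bm u)$, redistribute the mass according to a Frostman measure of $G_j\cap I(\bm u)$. Then convolve with a bump function so narrow that the support stays in $O_j$ and in the interior of the convex hull of $I(\bm u)$. This defines $\mu_j$.

Each new piece gives mass $\ll c^{-1}\Gamma|I(\bm u)|^{1-s}|\cI'|^s$ to any interval $\cI'$, and $\cI'$ cuts at most two of the cylinders. So, if the level is large enough,
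\[\mu_j(\cI')\le\mu_{j-1}(\cI')+2^{-j}\epsilon|\cI'|^s.\]
A weak limit $\mu$ of the $\mu_j$ has mass at least $|\cI|/2$ and is carried by $\cI\cap\bigcap O_j$. It satisfies $\mu(\cI')\le|\cI'|+\epsilon|\cI'|^s$ for open intervals $\cI'$. Hence $\hm^s(\cI\cap\bigcap G_j)\ge|\cI|/(2\epsilon)$. Let $\epsilon\to0$.
\end{proof}

We shall apply the lemma to $G_j=\bigcup_{n\ge j}T^{-n}U_n$, for which $\bigcap G_j=W$.

\subsection{Case I: $1/2<s<1$ and the series diverges}
Here $\lambda>1$. We show that $\hc(G_j)\gg1$ for every $j$, with a constant depending only on $s$ and $m_0$. The same bound then holds for the shifted sequences, so \eqref{eq:scale} and Lemma \ref{l:content} complete this case. Since $G_j$ decreases, we may assume that $j$ is large.

We first remove very large partial quotients. Put $\gamma=2/(2s-1)$. By \eqref{eq:gibbs}, $\nu\{a_k>A\}\ll A^{1-2s}$. So there is $\Gamma=\Gamma(s)$ such that
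\[Y=\{x:a_k(x)\le\Gamma k^\gamma\text{ for all }k\}\quad\text{satisfies}\quad\nu(Y)\ge1/2.\]
For a block $J$ of level $k$ and $n\ge0$, \eqref{eq:gibbs} and \eqref{eq:holder} give
\begin{equation}\label{eq:YJ}
\nu(Y\cap T^{-n}J)\ll\lambda^{-k}(n+k)^\gamma|J|^s\ll(n+1)^\gamma|J|^s.
\end{equation}
By Lemma \ref{l:block}, it follows that $\nu(Y\cap T^{-n}U_n)\ll n^\gamma h_n$.

Fix a large integer $d\ge m_0$. The series diverges on some residue class modulo $d$. Run through the $n\ge j$ in this class with $h_n>0$, and stop as soon as the sum of the $\lambda^nh_n$ reaches $1$. Let $\cN$ be the finite set of times used, and put
\[p_n=\lambda^nh_n\Big/\sum_{l\in\cN}\lambda^lh_l\qquad(n\in\cN).\]
Then $\sum p_n=1$ and $p_n\le\lambda^nh_n$. Also $h_l<\lambda^{-l}$ for every $l\in\cN$ except possibly the largest.

For $n\in\cN$, call $\bm u\in\N^n$ \emph{good} if $I(\bm u)$ misses $T^{-l}U_l$ for all $l\in\cN$ with $l<n$. The other cylinders of level $n$ lie in $\bigcup_lT^{-l}U^+_{l,n-l}$. By \eqref{eq:bdry} and \eqref{eq:gibbs}, $\nu(U^+_{l,k}\setminus U_l)\ll\lambda^{-k}$. So the part of $Y$ in cylinders that are not good has $\nu$-measure
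\[\ll\sum_{l\in\cN,\ l<n}\big(l^\gamma h_l+\lambda^{-(n-l)}\big)\le\sum_{l\ge j}l^\gamma\lambda^{-l}+\sum_{i\ge1}\lambda^{-id}.\]
For large $j$ and $d$ this measure is at most $1/4$.

Let $\sigma_n$ be a Frostman measure of $U_n$, and define
\[\mu=\sum_{n\in\cN}p_n\mu_n,\qquad\mu_n=\sum_{\bm u\in\N^n\text{ good}}\nu(Y\cap I(\bm u))\,(\phi_{\bm u})_*\sigma_n.\]
Then $\mu(G_j)\ge1/4$. Let $J$ be a block of level $k$. If $n\ge k$, then $\mu_n(J)\le\nu(Y\cap J)$. By \eqref{eq:YJ}, these $n$ together contribute $\ll|J|^s$ to $\mu(J)$.

If $n<k$ and $\mu_n(J)>0$, then $J$ meets $T^{-n}U_n$ and lies in a single good cylinder $I(\bm u)$ of level $n$. By the definition of good words, this happens for at most one $n<k$. For that $n$,
\[p_n\mu_n(J)\ll\lambda^nh_n\cdot\lambda^{-n}|I(\bm u)|^s\cdot\frac1{h_n}\Big(\frac{|J|}{|I(\bm u)|}\Big)^s=|J|^s.\]
Thus $\mu(J)\ll|J|^s$, and Lemma \ref{l:block} gives $\hc(G_j)\gg1$.

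\subsection{Case II: $s=1$ and the series diverges}
Let $\mathfrak m$ be the Gauss measure. It is $T$-invariant and comparable to $\lm$, so $\mathfrak m(U_n)\asymp h_n$. By \eqref{eq:dist} and \eqref{eq:bdry}, for $k\ge1$,
\[\mathfrak m(U_l\cap T^{-k}U_{l+k})\ll\mathfrak m(U^+_{l,k})\,\mathfrak m(U_{l+k})\ll(h_l+2^{-k})h_{l+k}.\]
Hence $\sum_{l,n\le L}\mathfrak m(T^{-l}U_l\cap T^{-n}U_n)\ll(\sum_{n\le L}h_n)^2$ for large $L$. The Kochen--Stone lemma \cite{KS} gives $\lm(W)\gg1$. The same argument gives $\lm(W_k)\gg1$ uniformly in $k$. So $W$ occupies a fixed proportion of every cylinder, and hence of every interval. By the Lebesgue density theorem, $\lm(W)=1$. This completes the proof of Theorem \ref{t:big}.

\subsection{Case III: $s\le1/2$ and (C1) holds}
For a real sequence $\tau=(\tau_k)$, let $\nu^\tau$ be the measure under which the $a_k$ are independent, with weights $(a+1)^{-2s}/Z^-(\tau_k)$ on $a\le N(\tau_k)$. Put
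\[\Xi_k=H(\tau_k)\Big/\prod_{i\le k}Z^-(\tau_i).\]
By \eqref{eq:dist} and \eqref{eq:holder}, cylinders and blocks of level $k$ satisfy
\begin{equation}\label{eq:Xi}
\nu^\tau(I(\bm u))\le\frac{\Xi_k}{H(\tau_k)}|I(\bm u)|^s,\qquad\nu^\tau(J)\le\Xi_k|J|^s.
\end{equation}

Take $\tau_k=k+\delta_k$. Then $\Xi_k\ll1$ by Lemma \ref{l:scales}(2). Suppose that $\hc(U_n)\ge1/H(l)$, and let $\sigma_n$ be a Frostman measure of $U_n$. The probability measure
\[\mu=\sum_{|\bm u|=l}\nu^\tau(I(\bm u))\,(\phi_{\bm u})_*\sigma_n\]
is carried by $T^{-l}U_n$. By \eqref{eq:Xi}, it satisfies $\mu(J)\ll|J|^s$ for all blocks. Here the second inequality handles levels up to $l$, and the first handles deeper levels. Thus $\hc(T^{-l}U_n)\gg1$.

For any word $\bm u$, (C1) allows the choice $l=n-|\bm u|$ for infinitely many $n$. For these $n$, \eqref{eq:scale} gives $\hc(I(\bm u)\cap T^{-n}U_n)\gg|I(\bm u)|^s$. Lemma \ref{l:content} now applies.

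\subsection{Case IV: $s\le1/2$ and (C2) holds}
By Lemma \ref{l:pm} and the compactness of $[-K,K]$, there is $t_*\in[-K,K]$ such that
\begin{equation}\label{eq:tstar}
\sum_ne^{\eta\ell_n}\sup_{|t-t_*|\le\eta}\nu_{n+t}(U_n^-)=\infty\qquad\text{for every }\eta>0.
\end{equation}
Below, $c$ and $C$ are positive constants depending only on $s,M,K$. Let $\theta\in(0,1/2)$ be chosen later. For $j\ge0$ put
\[\eta_j=\theta^j,\qquad\tau^{(j)}_k=k+t_*+\eta_j+\delta_k.\]

Fix $j\ge1$ and write $\pi_n=\nu^{\tau^{(j)}}(T^{-n}U_n^-)$. If $|t-t_*|\le\eta_j$ and $n$ is large, then
\[0\le\tau^{(j)}_{n+i}-(n+t+i)\le3\eta_j\qquad(1\le i\le M).\]
Comparing the normalising constants by Lemma \ref{l:scales}(1), we get $\pi_n\gg e^{-C\eta_j\ell_n}\nu_{n+t}(U_n^-)$. So \eqref{eq:tstar} gives $\sum e^{(C+1)\eta_j\ell_n}\pi_n=\infty$. It follows that, for infinitely many integers $i$,
\[\sum_{n:\ i\le\ell_n<i+1}\pi_n\ge e^{-(C+2)\eta_ji}.\]
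Some residue class modulo $M$ carries at least a fraction $1/M$ of this sum. Within one class the events $T^{-n}U_n^-$ are independent. Hence there is a finite set $\cN_j$, with $n_j=\min\cN_j$ as large as we wish, such that
\begin{equation}\label{eq:cost}
\nu^{\tau^{(j)}}(V_j)\ge e^{-(C+3)\eta_j\ell_{n_j}},\qquad\text{where }V_j=\bigcup_{n\in\cN_j}T^{-n}U_n^-.
\end{equation}

Choose these sets successively, with $n_1$ large and $n_{j+1}>\max\cN_j+M$, and put $n_0=0$. Call the indices $n_j<k\le n_{j+1}$ the $j$th stage, and set $\tau_k=\tau_k^{(j)}$ on it. The event $V_j$ depends only on the partial quotients of the $j$th stage. Let $\mu$ be the measure under which the stages are independent, and stage $j$ has its $\nu^\tau$-distribution, conditioned on $V_j$ when $j\ge1$. Then $\mu(W)=1$.

The cost of each conditioning is paid for by the drop from $\eta_{j-1}$ to $\eta_j$. Indeed, Lemma \ref{l:scales}(2) gives $\Xi_k\le\Xi_{k-1}$ within each stage, once $k\ge k_0$. At the start of stage $j$, parts (1) and (2) of that lemma give
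\[\frac{\Xi_{n_j+1}}{\Xi_{n_j}}\le\frac{H(\tau^{(j)}_{n_j})}{H(\tau^{(j-1)}_{n_j})}\le e^{-c(\eta_{j-1}-\eta_j)\ell_{n_j}}.\]
Choose $\theta$ with $c(1/\theta-1)\ge C+3$. If the level $k$ of a block $J$ lies in stage $j$, then \eqref{eq:Xi} and \eqref{eq:cost} give
\[\mu(J)\le\Xi_k|J|^s\prod_{i=1}^j\nu^\tau(V_i)^{-1}\ll|J|^s.\]
By Lemma \ref{l:block}, $\hm^s(W)>0$.

Since $W$ is a countable union of bi-Lipschitz images of $W_k$, we have $\hm^s(W_k)>0$ for every $k$. Therefore, for $|\bm u|=k$,
\[\hm^s(W\cap I(\bm u))\gg|I(\bm u)|^s\sum_{a\ge1}a^{-2s}\,\hm^s(W_{k+1})=\infty.\]
This completes the proof of Theorem \ref{t:small}.

\section{Optimal covers of the product targets}
\subsection{The content of $U_n$}
\begin{lem}\label{l:box}
Let $D=\{A,\dots,A+L-1\}$ with $1\le L\le2A$, and let $V\subset X$ be Borel. Then
\[\hc\Big(\bigcup_{a\in D}\phi_aV\Big)\asymp\min\{(L/A^2)^s,\ LA^{-2s}\hc(V)\}.\]
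Consequently $\hc(Q)\asymp\kappa_s(Q)$ for every box $Q$.
\end{lem}
\begin{proof}
For the upper bound, use either one interval or a cover of each piece. For the lower bound, let $\sigma$ be a Frostman measure of $V$ and put $\mu=L^{-1}\sum_{a\in D}(\phi_a)_*\sigma$. An interval of length $r\le A^{-2}$ has mass $\ll L^{-1}(A^2r)^s/\hc(V)$. A longer one has mass $\ll\min\{1,A^2r/L\}\le(A^2r/L)^s$. The statement on boxes follows by iteration.
\end{proof}

A \emph{factor} is a function on $[0,1]$ that has a zero and is a product of at most $m$ terms $|\chi|^\omega$. Here $\omega>0$, and $\chi$ is a non-constant real M\"obius map without a pole in $[0,1]$. For a factor $g$, let $S$ consist of $1$ and the zeros and critical points of $g$ in $(0,1)$. Since $g'/g$ is a non-zero rational function of degree at most $2m$, we have $\#S\ll1$. In particular, $\{g<\psi\}$ is a union of $O(1)$ intervals.

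On a cylinder $I(\bm u)$ of level $m-1$, the product in \eqref{eq:Un} is a factor in the variable $T^{m-1}y$. This proves that the targets \eqref{eq:Un} are admissible.

A factor $g$ partitions $\N$ as follows. Put $d(a)=\min_{p\in S}|a-1/p|$, and note that $d(a)\le a-1$. Let $\mathcal E=\{a:d(a)<2\}$, a set of $O(1)$ elements. Divide the other integers into \emph{classes} $D$, which are the maximal runs of consecutive integers with $2^l\le d(a)<2^{l+1}$ for a single $l\ge1$. Put
\[L_D=2^l,\qquad A_D=\min D,\qquad r_D=L_D/A_D^2,\qquad g_D=\inf\{g(y):a_1(y)\in D\}>0.\]
Then $\#D\le2L_D+1$ and $L_D<A_D$, and each $l$ gives $O(1)$ classes. Moreover, either $r_D\asymp2^{-l}$, or $A_D\asymp1/p$ and $r_D\asymp2^lp^2$ for some $p\in S$. Hence
\begin{equation}\label{eq:sparse}
\text{each dyadic range contains $r_D$ for only $O(1)$ classes $D$.}
\end{equation}

Let $g_0,\dots,g_k$ be factors with at most $m$ terms in total, and let $\psi>0$. Define $\Lambda(g_0;\psi)=\lm\{g_0<\psi\}^s$. For $k\ge1$, use the partition given by $g=g_0$ to define
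\begin{equation}\label{eq:rec}
\begin{split}
\Lambda(g_0,\dots,g_k;\psi)={}&\sum_{a\in\mathcal E}a^{-2s}\Lambda\big((g_0\circ\phi_a)g_1,g_2,\dots,g_k;\psi\big)\\
&+\sum_D\min\big\{r_D^s,\ L_DA_D^{-2s}\Lambda(g_1,\dots,g_k;\psi/g_D)\big\}.
\end{split}
\end{equation}

\begin{prop}\label{p:content}
Let $0<s\le1$, $U=\{y\in X:\prod_{i=0}^kg_i(T^iy)<\psi\}$ and $h=\hc(U)$. Then
\[h\asymp\Lambda(g_0,\dots,g_k;\psi).\]
Moreover, $U$ contains a box $Q$, defined with $k+1$ in place of $m$, such that $\kappa_s(Q)\gg h/\log^k(2/h)$. The constants depend only on $s$ and $m$.
\end{prop}

The target $U_n$ is the case $k=m-1$, $g_i(v)=|v-z_{n,i}|^{\omega_i}$, $\psi=\psi(n)$.

\begin{proof}
We use induction on $k$. For $k=0$, the set $U$ is a union of $O(1)$ intervals and both claims are clear.

Let $k\ge1$. For $a\in\mathcal E$, the induction hypothesis shows that the corresponding term of \eqref{eq:rec} is $\asymp\hc(U\cap I(a))$. For a class $D$, put
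\[V_D=\Big\{y:\prod_{i\ge1}g_i(T^{i-1}y)<\psi/g_D\Big\}.\]
The part of $U$ with $a_1\in D$ lies in $\bigcup_{a\in D}\phi_aV_D$. So Lemma \ref{l:box} gives $h\ll\Lambda$.

For the converse, suppose that the value $g_D$ is attained at $y$, where $1/y\in[a,a+1]$ and $a\in D$. The function $u\mapsto g_0(1/u)$ is monotone on $[a-L_D,a+L_D]$. So one of the two sets
\[D'=\{a+1,\dots,a+L_D/2\},\qquad D'=\{a-L_D/2,\dots,a-1\}\]
has the property that $g_0\le g_D$ on $J_D=\bigcup_{a'\in D'}I(a')$. Hence $U\cap J_D$ contains $\bigcup_{a'\in D'}\phi_{a'}V_D$. We have $\#D'\le\min D'\asymp A_D$. By Lemma \ref{l:box}, $\hc(U\cap J_D)$ is therefore at least a constant times the term of $D$ in \eqref{eq:rec}.

The function $d$ is $\asymp L_D$ on $D'$, so the blocks $J_D$ have bounded overlap. Also $|J_D|\asymp r_D$. Thus an interval $\cI$ meets only $O(1)$ of the blocks with $r_D>|\cI|$. By \eqref{eq:sparse}, the remaining blocks contribute a geometric series, and so
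\[\sum_D|\cI\cap J_D|^s\ll|\cI|^s.\]
Summing over a cover of $U$ gives $\sum_D\hc(U\cap J_D)\ll h$. Hence $\Lambda\ll h$.

It remains to find the box. By \eqref{eq:sparse}, the classes with $r_D^s\le ch$ contribute at most $\Lambda/2$ if $c$ is small, and there are $O(\log(2/h))$ other terms. So one term of \eqref{eq:rec} is $\gg h/\log(2/h)$. Let $h'$ be the content of the inner set in that term. For $a\in\mathcal E$ we have $h'\gg h^2$. For a class $D$ we have $A_D^{-s}\ge r_D^s\gg h^2$, and therefore $h'\gg h^{O(1)}$. In both cases $\log(2/h')\ll\log(2/h)$. Take the box that the induction hypothesis provides in the inner set, and prefix the condition $a_1=a$ or $a_1\in D'$. The resulting box lies in $U$ and satisfies the required bound.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t:prod}}
We first note that there are $c,C>0$ with
\begin{equation}\label{eq:crude}
\psi(n)^C\ll h_n\ll\psi(n)^c.
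\end{equation}
For the lower bound, $U_n$ contains all $y\in I(1,\dots,1)$, of level $m-1$, with $|T^{m-1}y-z_{n,m-1}|^{\omega_{m-1}}<\psi(n)$. So $C=1/\omega_{m-1}$ works for all $s$. For the upper bound, every $y\in U_n$ satisfies $|T^iy-z_{n,i}|<\psi(n)^{1/\sum\omega_j}$ for some $i$. Now iterate the estimate
\[\hc(T^{-1}V)\le\inf_{A\in\N}\big(A\hc(V)+A^{-s}\big)\ll\hc(V)^{s/(1+s)}.\]

\begin{proof}[Proof of {\rm(1)}]
By \eqref{eq:crude}, (C1) holds if and only if some subsequence has $\alpha=0$. It remains to show that the stated condition with $\alpha>0$ implies (C2), and that (C2) implies the stated condition. Write $N_i=N(n+t+i+1)$. Under $\nu_{n+t}$, the event $a_{i+1}\ge N_i/2$ has probability $\gg1$, and on it $T^iy\le2/N_i$.

Assume the stated condition with $\alpha>0$, and let $n$ be large in the subsequence. Suppose first that some $\alpha_i=\infty$. Fix $t$ with $\omega_i\beta^{t+i+1}>\alpha$. Then the above event lies in $U_n$, and (C2) holds.

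Suppose next that all $\alpha_i$ are finite. Choose $t_0$ such that $\beta^{t_0+i+1}\ge\alpha_i$ for all $i$, with equality for some $i=j$. Let $\eta>0$ be small and put $t=t_0+\eta$. Consider the event
\[a_{i+1}\ge N_i/2\quad(i\ne j),\qquad|a_{j+1}-1/z_{n,j}|\le e^{-\eta\beta^n}/z_{n,j}.\]
Its $\nu_{n+t}$-measure is at least $e^{-O(\eta)\beta^n}$. On it, the product in \eqref{eq:Un} is at most
\[\exp\Big(-\Big(\sum_i\omega_i\alpha_i+\omega_j\eta-o(1)\Big)\beta^n\Big)<\psi(n).\]
Since $\eta$ is arbitrary, (C2) holds.

Conversely, assume (C2). Along a subsequence there are $t=t_n\in[-K,K]$ with $\nu_{n+t}(U_n)\ge e^{-o(\beta^n)}$. We may assume that the limits $\alpha,\alpha_i\in[0,\infty]$ exist along it. Fix $\eta>0$ and put $\epsilon_n=e^{-\eta\beta^n}$. Almost surely $T^iy>1/(N_i+1)$. So, for large $n$, the inequality
\[|T^iy-z_{n,i}|<\epsilon_n(z_{n,i}+1/N_i)\]
forces $z_{n,i}\gg1/N_i$, and it confines $a_{i+1}$ to $O(1+\epsilon_n/z_{n,i})$ values of size $\asymp1/z_{n,i}$. Its probability is thus $\ll N_i^{2s-1}+\epsilon_n$, which is $o(\nu_{n+t}(U_n))$. Hence some $y\in U_n$ violates it for every $i$, and
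\[\psi(n)>\prod_i\big(\epsilon_n(z_{n,i}+1/N_i)\big)^{\omega_i}.\]
Letting $n\to\infty$ and then $\eta\to0$ gives $\alpha\le\sum_i\omega_i\min\{\alpha_i,\beta^{K+m}\}$. This is the stated condition.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
By Lemma \ref{l:box} and Proposition \ref{p:content}, $h_n^{1+\epsilon}\ll_\epsilon\Theta_s(n)\ll h_n$ for every $\epsilon>0$. Therefore
\[p(s):=P(s)+\limsup_{n\to\infty}\frac{\log h_n(s)}n=P(s)+\limsup_{n\to\infty}\frac{\log\Theta_s(n)}n.\]
Suppose that $\liminf n^{-1}\log(1/\psi(n))<\infty$. By \eqref{eq:crude}, $p$ is finite and tends to $\infty$ as $s\downarrow1/2$. It is strictly decreasing, because $h_n(s)$ is non-increasing in $s$, and $p(1)\le0$. The series in Theorem \ref{t:big} diverges when $p(s)>0$ and converges when $p(s)<0$. This gives the first formula.

In the other case, \eqref{eq:crude} shows that the series converges for every $s>1/2$. For $s<1/2$, part (1) gives $\hm^s(E)=\infty$ when $\beta>b$, and $\hm^s(E)=0$ when $\beta<b$. Hence $\hdim E=1/(1+b)$.
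\end{proof}

\subsection{Proof of Corollary \ref{c:main}}
By Theorem \ref{t:big}, it suffices to estimate the content of the target. We drop the index $n$.

(1) Let $U=\{x:|x-z||Tx-y|<\psi\}$ and $A=\lceil\min\{1/z,\psi^{-s}\}\rceil$. If $A\le a_1(x)<2A$, then $|x-z|\le2/A$. So $U$ contains all such $x$ with $|Tx-y|<\psi A/2$. Lemma \ref{l:box} gives
\begin{equation}\label{eq:first}
\hc(U)\gg A^{1-s}\psi^s\asymp\min\{\psi^{s^2},z^{s-1}\psi^s\}.
\end{equation}

Suppose that $z<\psi^s/4$. Cover $\{a_1>\psi^{-s}\}$ by one interval. For $a\le\psi^{-s}$ we have $|x-z|\gg1/a$ on $I(a)$. Hence
\[\hc(U)\ll\psi^{s^2}+\sum_{a\le\psi^{-s}}(\psi/a)^s\ll\psi^{s^2}.\]
The bracket in the corollary is also $\asymp\psi^{s^2}$, so this case is done.

Now let $z\ge\psi^s/4$. For $x=1/(a+v)$ we have $|x-z|\asymp(z/a)|v-(1/z-a)|$. Put $e_a=|1/z-a-y|$. The set
\[\{v\in[0,1]:|v-(1/z-a)||v-y|<\eta\}\]
consists of at most two intervals, of total length $\asymp\min\{1,\eta^{1/2},\eta/e_a\}$. Therefore
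\[\hc(U\cap I(a))\asymp a^{-2s}\min\{1,(\psi a/z)^{1/2},\psi a/(ze_a)\}^s.\]
Let $a_*\asymp1/z$ minimise $e_a$, so that $e_{a_*}=\Delta$. Its contribution is $\asymp\min\{z^2,z\psi^{1/2},\psi/\Delta\}^s$. For $a\ne a_*$ we have $e_a\asymp|a-a_*|$. As in \cite{X}, these $a$ contribute
\[\ll(\psi/z)^s\sum_{a\ne a_*}a^{-s}|a-a_*|^{-s}\ll z^{s-1}\psi^s,\]
which matches \eqref{eq:first}. Finally, the entry $z^2$ may be dropped from the minimum. Indeed, if $z^2<z\psi^{1/2}$, then $(z\psi^{1/2})^s<\psi^s$, and this is dominated by \eqref{eq:first}.

(2) Let $U^{(m)}(\psi)=\{y:\prod_{i<m}T^iy<\psi\}$. Since $1/(2a_{i+1}(y))<T^iy<1/a_{i+1}(y)$, the set $F_m(\Psi)$ lies between the sets $W$ built from $U^{(m)}(2^{-m}/\Psi(n))$ and from $U^{(m)}(1/\Psi(n))$. So it is enough to show that $\hc(U^{(m)}(\psi))\asymp\psi^{f_m(s)}$ for $\psi\le1$.

This is clear for $m=1$. Assume it for $m$, and put $f=f_m(s)$. The map $f\mapsto sf/(1-s+f)$ is increasing and fixes $2s-1$, so $f>2s-1$. By Lemma \ref{l:box}, the part of $U^{(m+1)}(\psi)$ with $A\le a_1<2A$ has content
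\[\asymp\min\{A^{-s},\ A^{1-2s}\min\{1,A\psi\}^f\}.\]
As $A$ runs over the powers of $2$, these quantities decay geometrically on both sides of $A=\psi^{-f/(1-s+f)}$. Their sum and their maximum are thus both $\asymp\psi^{sf/(1-s+f)}=\psi^{f_{m+1}(s)}$. This completes the proof.\qed

\end{document}
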